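# The thin elements conjecture for strict ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gaucher's thin elements conjecture: in the branching complex of the strict ∞-category freely generated by a precubical set or a globular set, every cycle made of thin cubes is a boundary. The proof expresses branching homology through slices of Street's nerve, by means of Steiner's augmented directed complexes. We also show that the globular nerve of a precubical set has the homology of its spaces of directed paths, and that the analogue of the conjecture for this nerve is false.

*Keywords:* strict ∞-categories, higher dimensional automata, branching homology, thin cubes, augmented directed complexes, Street's nerve, slices.

## Introduction

### Higher categories and concurrency

In the geometric approach to concurrency initiated by Pratt [16], a system is a precubical set $K$. Vertices are states, edges are actions, and an $n$-cube records that $n$ actions may run simultaneously. The strict ∞-category $F(K)$ freely generated by $K$ has the executions as $1$-cells and their deformations as higher cells.

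Goubault and Jensen [12] measured non-deterministic branching by the homology of the chains of $K$, with a differential involving only the initial faces. This construction depends on the given cubes. Gaucher [7, 8] replaced it by a *branching homology* that depends only on an ∞-category $C$, and is computed from the singular cubes of $C$ whose initial edges are not collapsed. He also defined a dual *merging homology*, and a *globular homology* based on Street's nerve of the ∞-categories of paths [9]. He later developed counterparts for topologically enriched models [11].

### Thin elements

A singular $n$-cube is *thin* if its principal cell has dimension less than $n$. Thin cubes are abundant: if $K$ has dimension $m$, every singular cube of dimension greater than $m$ is thin. A homology class made of such cubes would describe a branching that the system does not have.

The *thin elements conjecture* [8, Conjecture 3.3] asserts that there is no such class when $C$ is freely generated by a precubical set or a globular set. It is restated in [10, Conjectures 1.1 and 1.2], where the globular nerve is considered as well. Gaucher developed a calculus of folding operators for the quotient of the branching complex by thin cubes, and observed that the statement fails for arbitrary ∞-categories [8]. We know of no earlier proof for either family.

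We prove the conjecture for both families, in a stronger form: a thin cycle is the boundary of a *thin* chain. The proof applies to every ∞-category obtained by gluing atoms of strong Steiner complexes along their faces. For a precubical set, it shows that Gaucher's branching homology equals that of Goubault and Jensen. The globular nerve behaves differently: we compute its homology and find non-zero thin classes.

### Slices and pasting diagrams

The method comes from the proof of Theorem A for strict ∞-categories by Ara and Maltsiniotis [1]. They construct homotopies of nerves from positive chain maps that are not induced by simplicial maps. In this way they retract the slice under a simplex onto the slice under its last vertex. We use chain maps of the same kind to pass from cubes to simplices. Their retraction then turns branching homology into a relative homology of Street nerves.

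It remains to show that Street's nerve of $F(K)$ has the homology of $K$, a property studied by Guetta under the name of homological coherence [13]. This is a homological counterpart of the pasting theorems of Campion [4] and Chanavat [5], and we claim no novelty for the cases that follow from those theorems. We give a direct proof. The reduction to posets of decompositions follows Campion's strategy. The description of cells by their shapes is modelled on Hadzihasanovic's molecules [14], and the counting argument that justifies it adapts Makkai's notion of content [15].

### Contents of the article

Section 1 states the main theorem, and Section 2 collects the results that we quote. Sections 3 and 4 compare the various nerves and relate branching cubes to slices. Section 5 attaches a shape to each cell of $F(K)$. The main theorem is proved in Section 6, up to a statement on Street's nerve that is established in Section 7. Section 8 treats the globular nerve.

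## 1. The thin elements conjecture

**1.1.** All ∞-categories and functors are strict. We identify a cell with its iterated units. Thus a cell $u$ has a source $s_ku$ and a target $t_ku$ for every $k\ge0$, and its *dimension* is the least $k$ with $s_ku=u$. The composite $v*_ku$ is defined when $s_kv=t_ku$.

We write $C(a,b)$ for a hom ∞-category, and $C^\circ$ for the dual obtained by reversing the cells of all dimensions. The unnormalized chain complex of a simplicial set $X$ is written $\mathbb ZX$.

**1.2.** Let $\mathbb D_n$ be the $n$-globe and $I^n$ the $n$-th Gray tensor power of the arrow. The generators of $I^n$ are the words of length $n$ in $0,1,\star$. For a precubical or globular set $K$, the ∞-category $F(K)$ is the colimit of the cubes or globes indexed by the elements of $K$.

**1.3.** We call $C$ *non-contracting* if its cells of positive dimension are stable under $s_1$, under $t_1$, and under composition with arbitrary cells. The ∞-categories $F(K)$ have this property (see 5.7).

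A *branching $n$-cube* of such a $C$ is a functor $x:I^n\to C$ that sends every $1$-dimensional cell starting at $0\cdots0$ to a $1$-dimensional cell. These cubes form the basis of the *branching complex* $\mathrm{Br}(C)$, with differential
$$dx=\sum_{i=1}^n(-1)^i\partial_i^0x .$$
Here $\partial_i^0x$ is the restriction to the face whose $i$-th letter is $0$. The overall sign of $d$ is immaterial.

The cube $x$ is *thin* if $x(\star\cdots\star)$ has dimension less than $n$. If $\mathrm{Th}(C)$ is the graded subgroup spanned by the thin cubes, the *reduced branching complex* is
$$\mathrm{Br}(C)\big/\bigl(\mathrm{Th}(C)+d\,\mathrm{Th}(C)\bigr).$$
The merging complexes of $C$ are the branching complexes of $C^\circ$.

**Theorem 1.4.** *Let $K$ be a precubical set or a globular set.*

(a) *Every cycle in $\mathrm{Th}(F(K))$ is the boundary of an element of $\mathrm{Th}(F(K))$. The projection of the branching complex onto the reduced branching complex is a quasi-isomorphism.*

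(b) *The reduced branching complex is free on the elements of $K$. In the precubical case its differential is $\sum_i(-1)^i\partial_i^0$. In the globular case it is $t-s$ in degrees at least $2$, and $-s$ in degree $1$.*

*The dual statements hold for the merging complex.*

**1.5.** The case of a graph $K$ shows the plan of the proof. By Section 4, the summand of the branching homology at a vertex $a$ is the shifted reduced homology of the category of non-identity arrows starting at $a$. This category is a disjoint union of posets with a least element, one for each edge leaving $a$. Its homology is therefore the one predicted by (b). In higher dimensions, the unique decomposition of a path into edges has to be replaced by a study of all the factorizations of a cell.

## 2. Reminders on Steiner's complexes and Street's nerve

**2.1.** An *augmented directed complex* $U$ is a non-negatively graded chain complex with an augmentation $e:U_0\to\mathbb Z$ and, in each degree, a submonoid of *positive* chains. Morphisms preserve all this structure. We put $d=0$ in degree $0$ and $e=0$ in positive degrees. Changing the sign of $d$ gives the dual $U^\circ$.

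The cells of the ∞-category $\nu U$ are the tables $u=(u_k^-,u_k^+)_{k\ge0}$ of positive chains, almost all zero, such that
$$du_{k+1}^\pm=u_k^+-u_k^-,\qquad e(u_0^\pm)=1 .$$
The table $s_ku$ agrees with $u$ below degree $k$, has both entries equal to $u_k^-$ in degree $k$, and vanishes above. The table $t_ku$ is defined likewise with $u_k^+$, and $v*_ku=u+v-t_ku$. We have $\nu(U^\circ)=(\nu U)^\circ$. The functor $\nu$ has a left adjoint $\lambda$, the abelianization [17, Theorem 2.11].

**2.2.** Suppose that $U$ has a basis $B$ that generates the positive chains. We write $|x|$ for the degree of $x\in B$, and $dz=d^+z-d^-z$ with $d^\pm z$ positive and of disjoint supports. The *atom* $\langle x\rangle$ is the table with top entries $x$ and with $\langle x\rangle^\pm_{k-1}=d^\pm\langle x\rangle_k^\pm$.

Let $\preccurlyeq$ be the preorder on $B$ generated by placing each $x$ after the terms of $d^-x$ and before those of $d^+x$. We say that $U$ is a *strong Steiner complex* if all atoms are cells and $\preccurlyeq$ is antisymmetric. In that case, for $k<|x|$, the terms of $\langle x\rangle_k^-$ strictly precede $x$, and those of $\langle x\rangle^+_k$ strictly follow it.

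A *rigid embedding* is a morphism that maps the basis injectively into the basis.

**Theorem 2.3 (Steiner).** *If $U$ is a strong Steiner complex, then $\lambda\nu U\cong U$, and $\nu U$ is freely generated by its atoms in the sense of polygraphs.*

*Proof.* See [17, Proposition 3.7 and Theorems 5.6 and 6.1]. ∎

In particular, for any augmented directed complex $V$, functors $\nu U\to\nu V$ correspond to morphisms $U\to V$.

**Proposition 2.4 (Ara–Maltsiniotis).** *Let $W\to U$ and $W\to V$ be rigid embeddings of strong Steiner complexes. If the order of $W$ is total, then $U\amalg_WV$ is a strong Steiner complex, whose basis is the pushout of the bases.*

*Proof.* See [1, Proposition 3.9] and [2]. ∎

When $W$ is a vertex, we call this pushout a *wedge* and write $U\vee V$.

**2.5.** The normalized chain complex $\mathsf c\Delta_n$ of the $n$-simplex is a strong Steiner complex, and $\mathcal O_n=\nu\mathsf c\Delta_n$ is the $n$-th oriental. Similarly $I^n=\nu\mathsf I^n$, where $\mathsf I^n=(\mathsf c\Delta_1)^{\otimes n}$ is a strong Steiner complex and the edge $\star$ goes from $0$ to $1$ [17, Examples 3.8 and 3.10].

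The *suspension* $\Sigma U$ has two vertices $a,b$ and a copy of $U$ shifted up by one degree, each former vertex having boundary $b-a$. Let $\mathbf p=(p_0,p_1,\dots)$ be a sequence of natural numbers, almost all zero. Define $\Theta_{\mathbf p}$ as the end-to-end wedge of $p_0$ copies of $\Sigma\Theta_{(p_1,p_2,\dots)}$; it is a point if $p_0=0$. The $\nu\Theta_{\mathbf p}$ are globular pasting schemes [18], and they include the globes.

**2.6.** Street's nerve is defined by $(NC)_n=\mathrm{Hom}(\mathcal O_n,C)$. There is a natural chain map
$$\rho:\mathbb ZNC\to\lambda C,\qquad x\mapsto\lambda(x)(0,\dots,n).$$

Let $C'\subset C$ be a sub-∞-category and $c$ a $p$-simplex of $NC$. The $q$-simplices of the *slice* $c\backslash NC'$ are the $(p+1+q)$-simplices of $NC$ whose front $p$-face is $c$ and whose back $q$-face lies in $NC'$.

**Theorem 2.7 (Ara–Maltsiniotis).** *Let $c_p$ be the last vertex of $c$. The map $c\backslash NC'\to c_p\backslash NC'$ that deletes the first $p$ vertices is a homotopy equivalence.*

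*Proof.* See [1, Theorem 6.12]. ∎

**2.8.** We use acyclic models [6] in the following form. Let $P,P'$ be functors to chain complexes that vanish below degree $n_0$ and are constant with value $\mathbb Z$ in degree $n_0$. Suppose that each $P_n$ with $n>n_0$ is a sum of functors $\mathbb Z\mathrm{Hom}(X,-)$ for which $P'(X)$ is exact. Then the identity in degree $n_0$ extends to a natural chain map $P\to P'$, uniquely up to natural homotopy.

## 3. Contractions and comparison of nerves

**3.1.** A *contraction* of $U$ onto an object $b$ of $\nu U$ is a linear map $h$ of degree $1$ that preserves positive chains and satisfies $hb=0$, $hh=0$ and
$$dhz=hdz+(-1)^{k+1}z+e(z)b\qquad(z\in U_k).\tag{1}$$

A contraction gives cone operators on singular simplices and cubes. A morphism $x:\mathsf c\Delta_n\to U$ extends to $x':\mathsf c\Delta_{n+1}\to U$ by
$$x'(\sigma,n+1)=hx(\sigma),\qquad x'(n+1)=b.$$
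A morphism $x:\mathsf I^n\to U$ extends to $x':\mathsf I^{n+1}\to U$ by
$$x'(w0)=x(w),\qquad x'(w\star)=hx(w),\qquad x'(w1)=e(w)b .$$
Equation (1) says that these are chain maps.

In both cases the face of index $n+1$ of $x'$ is $x$, and the faces of smaller index commute with $x\mapsto x'$. For cubes, the faces meant are the $\partial^0_i$; for simplices, the cone on the empty simplex is $b$. In particular, $N\nu U$ has the homology of a point.

**Lemma 3.2.** *The complexes $\mathsf c\Delta_n$, $\mathsf I^n$, $\Theta_{\mathbf p}$ and their end-to-end wedges have contractions onto their last vertices.*

*Proof.* For $\mathsf c\Delta_n$, put $h\sigma=(\sigma,n)$ if $n\notin\sigma$, and $h\sigma=0$ otherwise. For cubes, start with $h=0$ on the empty word and put
$$h(w0)=w{\star}+h(w)1,\qquad h(w1)=h(w)1,\qquad h(w\star)=0 .$$
Equation (1) follows by induction from $d(w\star)=(dw){\star}+(-1)^{|w|}(w1-w0)$.

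If $U$ contracts onto the vertex $a$ that it shares with $V$, we contract $U\vee V$ by $h_V$ on $V$ and by $z\mapsto h_Uz+e(z)h_Va$ on $U$.

If $h'$ contracts $U^\circ$ onto $b'$, we contract $\Sigma U$ onto $b$ by putting $ha=b'$, $hb=0$ and $h=h'$ in positive degrees. Since each $\Theta_{\mathbf p}$ is isomorphic to its dual, induction gives the remaining case. ∎

**3.3.** The *multisimplicial nerve* of $C$ is
$$M_{\mathbf p}C=\mathrm{Hom}(\nu\Theta_{\mathbf p},C)=\coprod_{c_0,\dots,c_{p_0}}\ \prod_{i=1}^{p_0}M_{(p_1,p_2,\dots)}C(c_{i-1},c_i).$$
It is simplicial in each variable. Let $\mathbb ZMC$ be its total chain complex, graded by $\sum p_k$.

For an $n$-category, $MC$ is constant in the variables $p_k$ with $k\ge n$, so this complex computes the homology of the diagonal of an $n$-simplicial set. Replacing $C$ by $C^\circ$ reverses each simplicial direction and does not change the homology.

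**Lemma 3.4.** *Suppose that $U$ vanishes in large degrees and has a contraction onto $b$, and let $C=\nu U$. Then $MC$ and all the $MC(a,b)$ have the homology of a point.*

*Proof.* We argue by induction on the top degree of $U$. If it is $0$, equation (1) shows that $C$ is a point.

Otherwise $C(a,b)=\nu V$, where $V_k=U_{k+1}$ for $k>0$ and
$$V_0=\{(z,t)\in U_1\oplus\mathbb Z: dz=t(b-a)\}.$$
Here $e(z,t)=t$, and $(z,t)$ is positive when $z$ is. By (1), the map induced by $h$ contracts $V^\circ$ onto $(ha,1)$. By induction, $MC(a,b)$ has the homology of a point.

Now consider the simplicial object
$$p\mapsto\coprod_{c_0,\dots,c_p}MC(c_0,c_1)\times\dots\times MC(c_{p-1},c_p)\times MC(c_p,b).$$
Appending the identity of $b$ is an extra degeneracy, so this object has the homology of a point. Forgetting the last factor maps it to $MC$, by a homology isomorphism for each $p$. The result follows. ∎

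The next statement is the homological form of a comparison theorem of Ara and Maltsiniotis [3].

**Proposition 3.5.** *The complexes $\mathbb ZNC$ and $\mathbb ZMC$ are naturally homotopy equivalent.*

*Proof.* Augment both by $\mathbb Z$ in degree $-1$. They are free on the models $\mathcal O_n$ and $\nu\Theta_{\mathbf p}$ respectively. By 3.1, 3.2 and 3.4, both are exact on both families of models. Apply 2.8. ∎

## 4. Branching cubes and slices

**4.1.** A *rooted* ∞-category is an ∞-category $C$ with an object $a$ such that the only cell with $0$-target $a$ is $a$ itself. We write $C'$ for the full sub-∞-category on the other objects. A functor is *rooted* if it sends the root, and no other object, to the root. Cubes and orientals are rooted at their first vertex.

We associate four complexes with a rooted $C$, each equal to $\mathbb Z$ in degree $0$.

- $Q(C)$ is free on the rooted functors $I^n\to C$, with differential $\sum_{i=1}^n(-1)^i\partial_i^0$.
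- $R(C)=\mathbb ZNC/\mathbb ZNC'$.
- $S(C)\subset R(C)$ is spanned by the rooted functors $\mathcal O_n\to C$.
- $L(C)$ is the cokernel of $\lambda C'\to\lambda C$.

The map $\rho$ induces $R(C)\to L(C)$. The formula $x\mapsto\lambda(x)(\star\cdots\star)$ defines a chain map $\rho_Q:Q(C)\to L(C)$, because the faces of $x$ containing the letter $1$ lie in $C'$. This map vanishes on thin cubes.

**Proposition 4.2.** *There is a natural homotopy equivalence $\varphi:S(C)\to Q(C)$ such that $\rho_Q\varphi$ is homotopic to the restriction of $\rho$.*

*Proof.* In positive degrees, $S$ and $Q$ are free on the rooted models $\mathcal O_m$ and $I^m$, where $m\ge1$.

On any of these models, the contraction of Lemma 3.2 is onto a vertex different from the root. The cone operators of 3.1 therefore preserve rooted functors. In both $S$ and $Q$ they satisfy $dx'=(dx)'+(-1)^{n+1}x$ in degree $n$. Hence $S$ and $Q$ are exact on all the models.

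The same holds for $L$. Up to sign and shift, $L(\mathcal O_m)$ is the augmented chain complex of $\Delta_{m-1}$. The complex $L(I^m)$ is a tensor power of the exact complex $L(I^1)$. The proposition now follows from 2.8. ∎

**Proposition 4.3.** *The inclusion $S(C)\to R(C)$ is a quasi-isomorphism.*

*Proof.* A simplex of $NC$ outside $NC'$ has its first $p+1$ vertices at $a$ and its other $q$ vertices in $C'$, for some $p,q\ge0$. Its front $p$-face is the constant simplex $a^{(p)}$. Thus $R(C)$ is the total complex of a double complex $R_{p,q}$. The $p$-th column is the shifted augmented chain complex of $X_p=a^{(p)}\backslash NC'$, and the column $p=0$ is $S(C)$.

The $X_p$ form a simplicial object. The total degeneracy $X_0\to X_p$ is a section of the map of Theorem 2.7, so it is a weak equivalence. The homology groups of the columns therefore form constant simplicial groups. The second page of the spectral sequence of the double complex is concentrated in the column $p=0$, where it is the homology of $S(C)$. ∎

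**4.4.** Let $C$ be non-contracting and let $a$ be an object. We adjoin a root $\tilde a$ to $C$ and obtain a rooted ∞-category $C_a$, in which $C_a(\tilde a,c)$ is a copy of the cells of $C$ from $a$ to $c$ of positive dimension. The operations are induced by those of $C$. There is a retraction $C_a\to C$ sending $\tilde a$ to $a$.

A branching cube sends every cell of positive dimension starting at $0\cdots0$ to a cell of positive dimension, as one sees on the $1$-source. Hence the branching cubes starting at $a$ correspond bijectively to the rooted cubes of $C_a$, and
$$\mathrm{Br}(C)=\bigoplus_aQ(C_a).$$
This identification preserves thinness.

**Theorem 4.5.** *For every non-contracting ∞-category $C$,*
$$H_n(\mathrm{Br}(C))\cong\bigoplus_a\widetilde H_{n-1}(\tilde a\backslash NC)\cong\bigoplus_aH_n(NC_a,NC).$$
*If $\rho$ is a quasi-isomorphism for $C$ and for every $C_a$, then so is $\rho_Q:\mathrm{Br}(C)\to\bigoplus_aL(C_a)$.*

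*Proof.* The first assertion follows from Propositions 4.2 and 4.3. For the second, $\lambda C\to\lambda C_a$ is split injective, so the five lemma shows that $R(C_a)\to L(C_a)$ is a quasi-isomorphism. Apply the same two propositions. ∎

## 5. The shape of a cell

**5.1.** Let $U$ be a strong Steiner complex with basis $B$. The *faces* of $x\in B$ are the terms of $dx$. A subset of $B$ that is closed under faces spans a strong Steiner complex, with which we identify it.

The *closure* $\bar u$ of a cell is the smallest closed subset containing the terms of all its entries. It is finite, and its top degree is the dimension of $u$. The formulas of 2.1 give
$$\overline{s_ku}\cup\overline{t_ku}\subset\bar u,\qquad\overline{v*_ku}=\bar u\cup\bar v .$$

**5.2.** Let $\mathsf G$ be the complex with basis $g_k^-,g_k^+$ for $k\ge0$, where $dg^\pm_{k+1}=g_k^+-g_k^-$ and $e(g_0^\pm)=1$. By induction on the degree, every non-zero entry of a cell of $\nu\mathsf G$ is a single basis element. It follows that the only cells are the atoms $\langle g_m^\pm\rangle$, and that in every composite one factor is a unit.

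Let $D\subset B$ be a down-set for $\preccurlyeq$. We define linear forms $c_k=c_k^-+c_k^+$ on $U_k$, with $c_k^-$ supported on $D$ and $c_k^+$ on its complement, by
$$c_0=e,\qquad c_{k+1}=c_k^+d=-c_k^-d .$$
The two expressions agree because $c_kd=0$. For a basis element $y$ of degree $k+1$, they give
$$c_{k+1}(y)=c_k^+(d^+y)\ \text{ if }y\in D,\qquad c_{k+1}(y)=c_k^-(d^-y)\ \text{ if }y\notin D.\tag{2}$$
All these forms are therefore non-negative on $B$, and
$$\gamma_D(z)=c_k^-(z)g_k^-+c_k^+(z)g_k^+$$
defines a morphism $\gamma_D:U\to\mathsf G$.

Let $x\in B$ and write $\gamma_D\langle x\rangle=\langle g_m^\varepsilon\rangle$, where $m\le|x|$. If $x\in D$, then $\langle x\rangle^-_m$ is supported on $D$. If $x\notin D$, then $\langle x\rangle_m^+$ is supported outside $D$. Hence $\varepsilon=-$ exactly when $x\in D$. Moreover, if $D$ contains all strict predecessors of $x$ and no strict successor, then $m=|x|$.

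**Proposition 5.3.** *Let $u$ be a cell of $\nu U$.*

(a) *If $v*_ku$ is defined, then $\bar u\cap\bar v=\overline{t_ku}$.*

(b) *The order of the complex $\bar u$ is total, with least element $s_0u$ and greatest element $t_0u$.*

(c) *Write $u_{k+1}^-=y_1+\dots+y_l$ with $y_i\in B$. Then all coefficients of $\sum d^-y_i$ and of $\sum d^+y_i$ are at most $1$.*

*Proof.* For a finitely supported function $\mu:B\to\mathbb Z$, put $\chi_D(\mu)=\sum_{x\in D}(-1)^{|x|}\mu(x)$. We identify finite subsets with their indicator functions. Passing from the down-set $\{x\prec y\}$ to $\{x\preccurlyeq y\}$ changes $\chi_D(\mu)$ by $\pm\mu(y)$.

Let $\eta\langle g_m^\varepsilon\rangle$ be $1$ if $\varepsilon=(-1)^{m+1}$, and $0$ otherwise. We claim that
$$\chi_D(\bar u)=\eta(\gamma_Du)\tag{3}$$
for all $D$ and $u$. We use induction on the dimension of $u$, and then on the length of an expression of $u$ as a composite of atoms.

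*Composites.* Suppose that (3) holds for $u$, $v$ and $w=t_ku=s_kv$. Put $\mu=\bar u+\bar v-\bar w$. Since one of $\gamma_Du$ and $\gamma_Dv$ is a unit for $*_k$, we have
$$\chi_D(\mu)=\eta(\gamma_D(v*_ku))\in\{0,1\}$$
for all $D$. Hence $\mu\le1$, that is, $\bar u\cap\bar v=\bar w$. It follows that $\mu=\overline{v*_ku}$, and (3) holds for the composite.

*Atoms.* Let $u=\langle x\rangle$ with $|x|=p$. Put $\mu_{-1}=0$ and $\mu_k=\overline{s_ku}+\overline{t_ku}-\mu_{k-1}$ for $0\le k<p$. Write $\gamma_Du=\langle g_m^\varepsilon\rangle$. Let $\delta$ be $1$ if $x\in D$ and $0$ otherwise, and put $\tau_k=\chi_D(\mu_k)-(-1)^k\delta$.

By 5.2, $\tau_{-1}=\eta\langle g_0^\varepsilon\rangle$. By (3) in lower dimensions, $\tau_k+\tau_{k-1}$ equals $1$ for $k<m$ and $2\eta\langle g_m^\varepsilon\rangle$ for $k\ge m$. Consequently
$$\tau_k=\eta\langle g^\varepsilon_{\min(m,k+1)}\rangle\in\{0,1\}.$$
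Adding to $D$ an element other than $x$ does not change $\delta$, and $\mu_k(x)=0$. Thus $\mu_k\le1$. Induction on $k$ now shows that $\mu_k$ is the indicator function of $\overline{s_ku}\cup\overline{t_ku}$. Therefore $\chi_D(\bar u)=\tau_{p-1}=\eta\langle g_m^\varepsilon\rangle$. This proves (3), and with it (a).

For (b), take $U=\bar u$. Suppose that $x$ and $y$ are incomparable, and let $D$ consist of the elements strictly preceding one of them. Then $\chi(\bar u)$ takes three different values on the down-sets $D$, $D\cup\{x\}$, $D\cup\{y\}$ and $D\cup\{x,y\}$, contrary to (3). So the order is total.

If $D$ consists of the least element alone, then $\chi_D(\bar u)\neq0$. Hence $\gamma_Du\ne\langle g_0^+\rangle$, which forces $s_0u\in D$. The assertion about $t_0u$ is dual.

For (c), let $b\in B$ have degree $k$, and take $D=\{x\preccurlyeq b\}$. Then $c_k^-(b)=1$ by 5.2. By (2), the coefficient of $b$ in $\sum d^-y_i$ is at most $c_{k+1}(u^-_{k+1})$, which is at most $1$. For $\sum d^+y_i$, take $D=\{x\prec b\}$. ∎

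**5.4.** Let $\mathcal A$ be a skeleton of the category whose objects are the strong Steiner complexes that are the closure of one atom, and whose morphisms are the rigid embeddings. An *$\mathcal A$-set* is a presheaf on $\mathcal A$. Let $F$ be the colimit-preserving extension of $\nu$ to $\mathcal A$-sets.

By 5.3(b), the closure of a cell has no non-trivial automorphism. For a strong Steiner complex $U$, let $\mathsf yU$ be the $\mathcal A$-set of rigid embeddings into $U$. Its elements therefore correspond to the basis elements of $U$, and $\mathsf y$ preserves the pushouts of Proposition 2.4.

In particular, the morphisms of $\mathcal A$ into a cube, a globe or a simplex are its iterated face maps. Precubical, globular and semi-simplicial sets are thus the $\mathcal A$-sets supported on these objects, and $F$ extends the constructions of 1.2. Since $\lambda$ preserves colimits, $\lambda F(K)$ is free on the elements of $K$.

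**Lemma 5.5.** *For a finite strong Steiner complex $U$, the canonical functor $F(\mathsf yU)\to\nu U$ is an isomorphism.*

*Proof.* This is clear if $U$ is zero or belongs to $\mathcal A$. Otherwise choose $x$ of top degree and let $A=\overline{\langle x\rangle}$. Obtain $U'$ and $A'$ by deleting $x$. Then $\mathsf yU=\mathsf yU'\amalg_{\mathsf yA'}\mathsf yA$.

By Theorem 2.3, both $\nu A'\to\nu A$ and $\nu U'\to\nu U$ freely adjoin the cell $\langle x\rangle$. Hence $\nu U=\nu U'\amalg_{\nu A'}\nu A$. We conclude by induction on the size of the basis. ∎

**Proposition 5.6.** *Let $K$ be an $\mathcal A$-set. The cells of $F(K)$ correspond bijectively to the isomorphism classes of triples $(U,u,\alpha)$, where $U$ is a strong Steiner complex, $u$ is a cell with $\bar u=U$, and $\alpha:\mathsf yU\to K$. The triple corresponds to $z=F(\alpha)(u)$.*

*For every $k$, the functor $F(\alpha)$ induces a bijection from the $*_k$-factorizations of $u$ to those of $z$.*

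*Proof.* Let $C$ be the set of isomorphism classes of triples. Sources and targets are defined by restriction to $\overline{s_ku}$ and $\overline{t_ku}$. To compose two triples, glue their complexes along the unique isomorphism between their common boundaries, and compose the two cells. The glued complex is a strong Steiner complex by 5.3(b) and 2.4.

For any finite strong Steiner complex $V$ and any $\beta:\mathsf yV\to K$, consider the map
$$\beta_*:\nu V\to C,\qquad v\mapsto(\bar v,v,\beta|_{\bar v}).$$
It preserves sources and targets, and it preserves composites by 5.3(a).

Every composite expression in $C$ lifts to $\nu V$, where $V$ is the complex obtained by performing its gluings. Each axiom of an ∞-category has a side whose existence implies that of the other side. Lifting that side shows that the axiom holds in $C$. So $C$ is an ∞-category.

The functors $\beta_*$ with $V\in\mathcal A$ define a functor $F(K)\to C$. Lemma 5.5 gives a functor $C\to F(K)$ sending $(U,u,\alpha)$ to $F(\alpha)(u)$. Both ∞-categories are generated by the images of atoms, and on these the two functors are mutually inverse. This proves the first assertion.

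Every factorization of $z$ lifts to $u$, by the definition of composition. Given two lifts, the isomorphisms between the closures of corresponding factors glue, by 5.3(a), to an automorphism of $U$. This automorphism is the identity, so the lifts coincide. ∎

**5.7.** We call $(U,u)$ the *shape* of $z$, and the cardinality of the basis of $U$ its *size*. Maps of $\mathcal A$-sets preserve shapes and dimensions, and $F$ preserves inclusions.

If $u$ has positive dimension, then $s_0u\ne t_0u$ by 5.3(b), so $s_1u$ and $t_1u$ have dimension $1$. Hence $F(K)$ is non-contracting. Its cells of dimension at most $n$ form $F(K^n)$, where $K^n$ is the $n$-skeleton of $K$.

## 6. The thin elements theorem

The following statement is proved in the next section.

**Theorem 6.1.** *For every $\mathcal A$-set $K$, the map $\rho:\mathbb ZNF(K)\to\lambda F(K)$ is a quasi-isomorphism.*

**6.2.** Call the least element of $A\in\mathcal A$ its *origin*. Each element of an $\mathcal A$-set $K$ then has an origin, which is a vertex of $K$.

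For a vertex $a$, define $K_a$ by adjoining to $K$ a copy $\tilde x$ of each element $x$ with origin $a$. For $f:A'\to A$ and $x\in K(A)$, put $f^*\tilde x=\widetilde{f^*x}$ if the image of $f$ contains the origin of $A$, and $f^*\tilde x=f^*x$ otherwise.

We claim that $F(K_a)=F(K)_a$. Let $(U,u)$ be a shape. By 5.3(b), each vertex of $U$ other than $s_0u$ is the target of an edge. No edge of $K_a$ ends at $\tilde a$, so only $s_0u$ can be sent to $\tilde a$.

An element of $K_a$ is a new one exactly when its origin is $\tilde a$. Consequently, the maps $\mathsf yU\to K_a$ that do not factor through $K$ correspond bijectively to the maps $\mathsf yU\to K$ sending $s_0u$ to $a$. The claim follows from Proposition 5.6.

Put $\Lambda(K)=\bigoplus_aL(F(K_a))$. This complex is free on the elements of $K$. Its differential retains, in the boundary of an element of $K(A)$, the terms coming from faces of $A$ that contain the origin. For precubical and globular sets it is the complex described in Theorem 1.4(b).

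**Theorem 6.3.** *Let $K$ be an $\mathcal A$-set and $C=F(K)$. Then $\rho_Q:\mathrm{Br}(C)\to\Lambda(K)$ is a surjective quasi-isomorphism with kernel $\mathrm{Th}(C)+d\,\mathrm{Th}(C)$. Every thin cycle is the boundary of a thin chain.*

*Proof.* Apply Theorem 6.1 to $K$ and to each $K_a$. By Theorem 4.5, $\rho_Q$ is a quasi-isomorphism. It is natural in $K$, so the five lemma gives
$$H_n\bigl(\mathrm{Br}(F(K^n))/\mathrm{Br}(F(K^{n-1}))\bigr)\cong\Lambda_n(K).$$

Every $m$-cube of $C$ lies in $F(K^m)$. The quotient complex therefore vanishes below degree $n$, and $\mathrm{Br}_n(F(K^n))=\mathrm{Br}_n(C)$. It follows that $\rho_Q$ is surjective in degree $n$, with kernel
$$\mathrm{Br}_n(F(K^{n-1}))+d\,\mathrm{Br}_{n+1}(F(K^n)).$$
All cubes in this expression are thin, for reasons of dimension. Conversely, $\rho_Q$ vanishes on thin cubes and on their boundaries. This identifies the kernel.

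The kernel of a surjective quasi-isomorphism is exact. A thin cycle can therefore be written $d(x+dy)=dx$ with $x$ and $y$ thin. ∎

Theorem 1.4 is a special case. Its merging version follows because duality preserves strong Steiner complexes, so that $F(K)^\circ$ is again generated by an $\mathcal A$-set.

**Remark 6.4.** Freeness in the sense of polygraphs would not suffice. Let $C$ be generated by an arrow $f:a\to b$ and one $3$-cell from the unit of $f$ to itself. It is non-contracting and rooted at $a$. The nerve $MC(a,b)$ is the double bar construction on $\mathbb N$, which is a $K(\mathbb Z,2)$, and $MC$ is its suspension. Propositions 3.5, 4.2 and 4.3 give $H_5(\mathrm{Br}(C))=\mathbb Z$, although every $5$-cube is thin.

## 7. The lattices of factorizations

**7.1.** Fix a shape $(U,u)$ and an integer $k\ge0$. Let $B_{>k}$ be the set of basis elements of degree greater than $k$. A subset $X\subset B_{>k}$ is a *$k$-cut* if:

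1. both $X$ and $B_{>k}\setminus X$ are closed under taking faces of degree greater than $k$;
2. the chain $w(X)=u_k^-+d(u_{k+1}^-|_X)$ is positive.

Here $|_X$ denotes projection onto the span of $X$. Let $P_k(u)$ be the set of $k$-cuts, ordered by inclusion. It contains $\varnothing$ and $B_{>k}$.

For cuts $X\subset Y$, define a table as follows. It has the entries of $u$ below degree $k$, the entries $w(X),w(Y)$ in degree $k$, and the projections onto $Y\setminus X$ of the entries of $u$ above. By (1) and (2) of the definition, this table is a cell. In this way a chain
$$\varnothing=X_0\subset X_1\subset\dots\subset X_p=B_{>k},\tag{4}$$
with repetitions allowed, gives a factorization $u=u_p*_k\dots*_ku_1$.

By 5.3(a), this construction is bijective. Its inverse takes $X_i=(\bar u_1\cup\dots\cup\bar u_i)\cap B_{>k}$. By convention, $u$ has a factorization of length $0$ exactly when its dimension is at most $k$.

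Let $E_k(u)$ be the chain complex of the nerve of $P_k(u)$, modulo the simplices that miss $\varnothing$ or miss $B_{>k}$. Its basis consists of the chains (4).

**Lemma 7.2.** *The set $P_k(u)$ is closed under unions and intersections. If it is not closed under complements, then $E_k(u)$ is exact.*

*Proof.* The first condition in 7.1 is preserved by unions and intersections. For the second, fix a basis element $b$ of degree $k$. By 5.3(c), at most one term $y^-$ of $u_{k+1}^-$ has $b$ in its negative boundary, and at most one term $y^+$ has $b$ in its positive boundary. In both cases the multiplicity is one.

The coefficient of $b$ in $w(X)$ is non-negative for $X=\varnothing$ and for $X=B_{>k}$. So its non-negativity in general is either automatic, or equivalent to the implication $y^-\in X\Rightarrow y^+\in X$. Such conditions are preserved by unions and intersections.

Let $Z$ be the union of the minimal non-empty cuts. If $Z=B_{>k}$, every cut is a union of minimal ones, and complements of cuts are cuts. Otherwise, the inequalities $X\supset X\cap Z\subset Z$ contract the poset of proper non-empty cuts.

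In that case the subcomplex by which we divided is a union of two cones with contractible intersection, so it is contractible. The nerve of $P_k(u)$ is contractible too. Hence $E_k(u)$ is exact. ∎

**Lemma 7.3.** *If $P_k(u)$ is closed under complements for all $k\ge1$, then $u$ is a $*_0$-composite of atoms. If this also holds for $k=0$, then $u$ is an atom.*

*Proof.* Consider the following assertion $(H_r)$: there are basis elements $x_1\preccurlyeq\dots\preccurlyeq x_m$ of degree greater than $r$ such that $u$ and $\sum\langle x_i\rangle$ agree in all degrees greater than $r$. It holds for large $r$, with $m=0$.

Assume $(H_r)$ with $r\ge0$. As in Steiner's decomposition of cells [17, §5], put
$$w_i=u_r^-+\sum_{j\le i}\bigl(\langle x_j\rangle_r^+-\langle x_j\rangle_r^-\bigr)=u_r^++\sum_{j>i}\bigl(\langle x_j\rangle_r^--\langle x_j\rangle_r^+\bigr).$$
A negative coefficient at $b$ would give $x_l\prec b\prec x_j$ for some $j\le i<l$, which is impossible. So the $w_i$ are positive.

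If $m>0$, we obtain a factorization $u=u_m*_r\dots*_ru_1$, where $u_i$ has entries $w_{i-1},w_i$ in degree $r$ and agrees with $\langle x_i\rangle$ above. Let $(X_i)$ be the corresponding chain of cuts.

Suppose that $P_r(u)$ is closed under complements. By Lemma 7.2, every union of the sets $X_i\setminus X_{i-1}$ is then a cut. Given $b$ of degree $r$, take the union $X$ over those $i$ for which $b$ occurs in $\langle x_i\rangle_r^-$. For such $i$, the element $b$ does not occur in $\langle x_i\rangle_r^+$. Thus $b$ has the same coefficient in $w(X)$ as in
$$c=u_r^--\sum_i\langle x_i\rangle_r^-=u_r^+-\sum_i\langle x_i\rangle_r^+ .$$
Hence $c$ is positive; this is also clear when $m=0$. Adding the terms of $c$ to the list and reordering it, by 5.3(b), proves $(H_{r-1})$.

The first hypothesis of the lemma therefore gives $(H_0)$. If $m=0$, then $u$ is a vertex. Otherwise $u_i=\langle x_i\rangle$ for each $i$, since an ordered pair of distinct vertices is determined by its difference.

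The second hypothesis gives $(H_{-1})$, that is, $u=\sum\langle x_i\rangle$. The augmentation then forces $m=1$. ∎

**Lemma 7.4.** *Let $u=u''*_ju'$ and $k>j$. Termwise $*_j$-composition is a bijection from pairs of $*_k$-factorizations of $u'$ and $u''$ of length $p$ to $*_k$-factorizations of $u$ of length $p$.*

*Proof.* The case $p=0$ is clear. By 5.3(a), $U$ is the direct sum of $\overline{u'}$ and $\overline{u''}$ in degrees greater than $j$.

Let $(v_i)$ be a $*_k$-factorization of $u$. The only possible component $v_i'$ has the entries of $u'$ in degrees at most $j$, and the projections onto $\overline{u'}$ of the entries of $v_i$ above.

In degree $j+1$, the entries of $v_i$ differ from $u^-_{j+1}$ by boundaries. Hence those of $v_i'$ differ from $(u')^-_{j+1}$ by boundaries, and $v_i'$ is a cell. Define $v_i''$ similarly. The formulas of 2.1 show that these cells factorize $u'$ and $u''$, and that $v_i=v_i''*_jv_i'$. ∎

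**7.5.** Let $n$ be the first index with $p_n=0$. An element of $M_{\mathbf p}F(K)$ is a $p_0\times\dots\times p_{n-1}$ array of cells of dimension at most $n$, in which neighbours in direction $k$ are $*_k$-composable. It has a total composite $z$.

Composing in all directions but the $k$-th gives a $*_k$-factorization of $z$ of length $p_k$; for $k\ge n$ this factorization is the unique one. By Proposition 5.6 and Lemma 7.4, we obtain a bijection between the arrays with composite $z$ and the families of such factorizations. Indeed, the $*_0$-factorization is chosen first, the other factorizations split uniquely along it, and the same procedure is then applied to each factor in direction $1$, and so on.

Inner faces preserve $z$. An outer face in direction $k$ deletes an extreme factor of the $k$-th factorization. It preserves $z$ if that factor has dimension at most $k$. Otherwise it strictly decreases the size, by 5.3(a). A face in direction $k$ that preserves $z$ leaves the other factorizations unchanged.

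Size therefore defines a natural filtration of $\mathbb ZMF(K)$, with associated graded complex
$$\bigoplus_{z=(U,u,\alpha)}\ \bigotimes_{k\ge0}E_k(u).\tag{5}$$
For large $k$ the factor $E_k(u)$ is the chain complex of a point, and the tensor product is the union of the finite ones.

By Lemmas 7.2 and 7.3, the summand of $z$ is exact unless $u$ is an atom, that is, unless $z$ is an element of $K$.

*Proof of Theorem 6.1.* Both sides commute with filtered colimits, so we may assume that $K$ is finite. We use induction on its dimension, and then on its number of elements. The empty case is trivial.

Let $z$ be an element of top dimension $p$, and put $K'=K\setminus\{z\}$. The cell $z$ defines a map of pairs
$$(\mathbb D_p,\partial\mathbb D_p)\to(F(K),F(K')),$$
which induces an isomorphism of the relative complexes for $\lambda$.

For an atom of dimension $p$ and for $k<p$, the first condition in 7.1 allows only the two trivial cuts. Consequently $\mathbb ZM\mathbb D_p/\mathbb ZM\partial\mathbb D_p$ maps isomorphically onto the subcomplex of $\mathbb ZMF(K)/\mathbb ZMF(K')$ spanned by the arrays with composite $z$.

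The cokernel is filtered by size. Its graded pieces are the summands of (5) indexed by the cells outside $F(K')$ other than $z$. None of these cells is an element of $K$, so the cokernel is exact. By Proposition 3.5, our map of pairs induces an isomorphism on the relative homology of Street nerves.

The map $\rho$ is a quasi-isomorphism for $\mathbb D_p$, since both complexes have the homology of a point by 3.1 and 3.2. It is one for $\partial\mathbb D_p$ and $F(K')$ by induction. Two applications of the five lemma show that it is one for $F(K)$. ∎

This completes the proof of Theorems 6.3 and 1.4.

## 8. The globular nerve

**8.1.** The *globular nerve* of a non-contracting $C$ is the disjoint union of the $NC(a,b)$, with the isolated identity paths removed [9]. An $n$-simplex is *thin* if its principal cell has dimension less than $n$ in $C(a,b)$.

Let $a,b$ be vertices of a precubical set $K$. A *cube chain* is a map $W\to K$, where $W$ is an end-to-end wedge of cubes whose endpoints are sent to $a$ and $b$; we allow $W$ to be a point. With the endpoint-preserving maps over $K$, the cube chains form a category $\mathrm{Ch}(K,a,b)$. Ziemiański [19] proved that its nerve is weakly equivalent to the space $\vec P(K)_a^b$ of directed paths from $a$ to $b$ in the realization of $K$.

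**Theorem 8.2.** *For every precubical set $K$ and all vertices $a,b$,*
$$H_*\bigl(N(F(K)(a,b))\bigr)\cong H_*\bigl(\vec P(K)_a^b\bigr).$$

*Proof.* For a precubical set $J$ with two base points $a,b$, put $G(J)=\mathbb ZM(F(J)(a,b))$. Consider the map
$$\operatorname*{hocolim}_{(W\to K)\in\mathrm{Ch}(K,a,b)}G(W)\longrightarrow G(K),\tag{6}$$
where the homotopy colimit is the usual bar complex. By Lemmas 3.2, 3.4 and 5.5, each $G(W)$ has the homology of a point. So the source of (6) computes the homology of $\mathrm{Ch}(K,a,b)$. By Proposition 3.5, it suffices to show that (6) is a quasi-isomorphism.

Filter by size. The argument of 7.5, without the direction $0$, identifies the associated graded functor with
$$J\mapsto\bigoplus_{(U,u)}\mathbb Z\mathrm{Hom}(\mathsf yU,J)\otimes\bigotimes_{k\ge1}E_k(u).$$
The sum runs over the isomorphism classes of precubical shapes, and the maps send $s_0u$ and $t_0u$ to the base points.

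If some $E_k(u)$ with $k\ge1$ is exact, the corresponding summand is exact on both sides of (6). Otherwise Lemmas 7.2 and 7.3, together with 5.3(a), show that $\mathsf yU$ is a wedge of cubes. In that case
$$\operatorname*{hocolim}_{W\to K}\mathrm{Hom}(\mathsf yU,W)\to\mathrm{Hom}(\mathsf yU,K)$$
is a weak equivalence. Indeed, its fibre over a given map is the nerve of the category of factorizations of that map through a cube chain, and this category has an initial object. Thus (6) is a quasi-isomorphism on every graded piece. ∎

**Proposition 8.3.** *There exist a finite precubical set and a finite globular set, both of dimension $2$, for which the globular nerve of $F(K)$ has a thin cycle that is not a boundary.*

*Proof.* Let $K$ be the end-to-end wedge of two boundaries of $3$-cubes, or of two boundaries of $3$-globes. Let $a,b$ be its endpoints.

Tables split along the wedge in positive degrees, so $F(K)(a,b)=H\times H$, where $H$ is the hom category between the endpoints of one summand. This $H$ is the free category on a graph whose realization is a circle: a hexagon in the first case, and two parallel edges in the second.

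Hence $N(H\times H)$ has the homotopy type of a torus. Since $H\times H$ is a $1$-category, all its $2$-simplices are thin. Any cycle representing the fundamental class is as required. ∎
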